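\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\begin{document}

\title{\bf Universal phase structure and sharp bounds for charged and rotating black holes with a general extended uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study asymptotically flat black holes for an extended uncertainty principle (EUP) given by an arbitrary power series in $\Delta x$ with non-negative coefficients. We treat Reissner-Nordstr\"{o}m (RN) black holes in all dimensions, Kerr-Newman black holes, and five-dimensional and equal-spin Myers-Perry black holes. We prove that every nonlinear EUP of this kind gives exactly one van der Waals (vdW) critical point and exactly one first order line, which ends at the Hawking-Page temperature. Among EUPs without a linear term, the usual quadratic EUP is extremal. Its reduced coexistence curve is the sharp lower envelope of all the others, and we also determine the sharp upper envelope. In four dimensions we obtain $(2\sqrt3-3)/3\le\Phi_c^2<1/3$, a narrow window for $Q_cT_c$, and $1.2426\ldots\le T_{HP}/T_{min}<2$. The anti-de Sitter (AdS) values of $Q_cT_c$ and $T_{HP}/T_{min}$ lie outside these ranges.
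\end{abstract}

\section{Introduction}
\label{sec1}

The work of Bekenstein and Hawking \cite{Bekenstein,Hawking} made it meaningful to ask which phases a black hole can have. Davies found that the heat capacity of the Kerr-Newman black hole diverges at a certain point \cite{Davies}. Large black holes in flat space nevertheless remain unstable in a heat bath. A negative cosmological constant stabilizes them. It leads to the Hawking-Page transition \cite{HP} and, at fixed charge, to a vdW like transition between small and large black holes \cite{Chamblin1,Chamblin2,KM}.

A large-distance modification of the uncertainty relation can have a similar effect in flat space. \"{O}kc\"{u} and Aydiner \cite{OA} considered the quadratic EUP $\Delta x\Delta p\ge1+\alpha\Delta x^2$ \cite{Bolen,Mureika}. For the four-dimensional RN black hole they found the critical point
\begin{equation}
\label{OAcrit}
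T_c=\frac{4\sqrt{(2\sqrt3-3)\alpha}}{3\pi},\qquad
\Phi_c^2=\frac{2\sqrt3-3}{3},\qquad
Q_c=\frac{2-\sqrt3}{2\sqrt\alpha},
\end{equation}
and for the Schwarzschild black hole they found $T_{HP}\simeq1.24\,T_{min}$.

In four dimensions the quadratic EUP is equivalent to the R\'enyi entropy \cite{Moradpour}, for which more is known. Czinner and Iguchi studied the Schwarzschild and Kerr cases \cite{CI1,CI2}. The RN transition, its exponents and its equal area law were analysed in Refs.~\cite{Promsiri1,Promsiri2,Barzi1}. Higher dimensions were considered in Refs.~\cite{Barzi2,Barzi3}, and Kerr-Newman black holes in Ref.~\cite{KNRenyi}. Recent papers combine the quadratic EUP with a minimal length for rotating and Gauss-Bonnet black holes \cite{Meitei,Saka}. Other EUPs, in particular those with a maximal length, have also been proposed \cite{Peri,Hamil}.

Each of these works fixes the deformation up to a few constants. General arguments exist as well, but they start from a later point. They derive the exponents once a critical point is given \cite{Majhi}, or they classify the phases once the extrema of the temperature have been counted \cite{Zhang}. The quadratic term is presumably only the beginning of a series, and the transition takes place where that term is no longer small. One should therefore ask what the higher terms can change.

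We answer this question for all series with non-negative coefficients. The higher terms cannot produce a second critical point, a triple point or a reentrant transition. They move the critical data only within ranges that we determine exactly, and the values found in Ref.~\cite{OA} are endpoints of these ranges. To our knowledge, neither the uniqueness for a general EUP nor the bounds have been obtained before.

The plan is the following. In Sect.~\ref{sec2}, we set up the corrected thermodynamics and prove two differential inequalities. In Sect.~\ref{sec3}, we use them to obtain the phase diagram. In Sect.~\ref{sec4}, we bound the critical point and the whole coexistence curve. Sect.~\ref{sec5} treats the Hawking-Page like transition, and Sect.~\ref{sec6} contains our conclusions. We set $\hbar=G_N=c=k_B=1$.

\section{Black hole thermodynamics with a general EUP correction}
\label{sec2}

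\subsection{Temperature and entropy}

Let $D\ge4$ be the spacetime dimension and $n=D-3$. We write the horizon area as $A=\Omega R^{n+1}$, where $\Omega$ is the area of the unit $(D-2)$-sphere. We consider
\begin{equation}
\Delta x\Delta p\ge1+\sum_{k\ge1}\alpha_k\Delta x^k,\qquad\alpha_k\ge0 .
\end{equation}
As in Ref.~\cite{OA}, we use the prescription of Xiang and Wen \cite{XW}, in which $dA/dS$ is four times the lower bound on $\Delta x\Delta p$ at $\Delta x=2R$. They also showed that for a rotating black hole $R$ must be the areal radius, so that $S$ depends on $A$ alone. The prescription is heuristic, and we take it as the definition of the model. It gives
\begin{equation}
\label{TS}
T=g(R)\,T_H,\qquad S(R)=\frac{(n+1)\Omega}{4}\int_0^R\frac{s^n\,ds}{g(s)},\qquad
g(R)=\sum_{k\ge0}a_kR^k ,
\end{equation}
where $T_H$ is the Hawking temperature, $a_0=1$ and $a_k=2^k\alpha_k$. The mass is not modified, and $dM=TdS$ at fixed charges.

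Let $R_{max}\in(0,\infty]$ be the radius of convergence of $g$. If it is finite, we assume that $g\to\infty$ there, so that it is a maximal length. We call the EUP \emph{nonlinear} if $a_k>0$ for some $k\ge2$, and we assume this unless stated otherwise. Examples are the quadratic EUP $g=1+4\alpha R^2$, the functions $e^{aR^2}$ and $1/(1-aR^2)$, and the $D$-dimensional R\'enyi entropy, for which $g=1+aR^{D-2}$.

We shall need the logarithmic derivatives
\begin{equation}
\eta=\frac{d\ln g}{d\ln R},\qquad V=\frac{d\eta}{d\ln R}.
\end{equation}
As usual for a positive series, these are cumulants. With the probabilities $p_k=a_kR^k/g$, we have $\eta=\langle k\rangle$ and $V=\langle k^2\rangle-\langle k\rangle^2>0$. Both vanish as $R\to0$. Since $g/R$ diverges at both ends of $(0,R_{max})$ and $\eta$ increases, there is a unique radius $R_0$ with $\eta(R_0)=1$.

One more derivative gives $dV/d\ln R=\langle k^3\rangle-\langle k^2\rangle\langle k\rangle-2\eta V$. Moreover,
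\begin{equation}
\langle k^3\rangle-\langle k^2\rangle\langle k\rangle=\frac12\sum_{j,k}p_jp_k(j-k)^2(j+k)\ge V,
\end{equation}
because $j+k\ge1$ whenever $j\ne k$. Regarding $V$ as a function of $\eta$, we obtain our first inequality,
\begin{equation}
\label{ineqV}
\frac{dV}{d\eta}\ge1-2\eta .
\end{equation}

\subsection{The black hole families}

We fix the dimensionless ratios of the charge and the angular momenta, and describe their overall size by a length $\ell>0$. With $z=R/\ell$, dimensional analysis gives
\begin{equation}
\label{scaling}
M=M_0(R)\,\mu(z),\qquad T_H=\frac1{\ell B(z)},\qquad M_0(R)=\frac{(n+1)\Omega R^n}{16\pi}.
\end{equation}
The black holes have $z>z_0$, and $T_H\to0$ as $z\to z_0$. We define
\begin{equation}
u(z)=\left(\frac{\partial\ln(RT_H)}{\partial\ln R}\right)_\ell=1-\frac{zB'(z)}{B(z)} .
\end{equation}
The following families will be treated.

(a) \emph{RN black holes in any dimension.} Here $Q\propto\ell^n$, and $\phi=z^{-n}$ is the electric potential divided by its extremal value. For $D=4$, $\ell=Q$ and $\phi=\Phi$. One has
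\begin{equation}
\label{RN}
\mu=1+\phi^2,\qquad4\pi RT_H=n(1-\phi^2),\qquad u=\frac{2n\phi^2}{1-\phi^2}.
\end{equation}

(b) \emph{Kerr-Newman black holes.} Let $\ell^4=Q^4+4J^2$, $c=Q^2/\ell^2\in[0,1]$, $x=z^{-2}$ and $P=1+2cx+x^2$. The Christodoulou-Ruffini formula \cite{CR} gives
\begin{equation}
\label{KN}
\mu=\sqrt P,\qquad4\pi RT_H=\frac{1-x^2}{\sqrt P},\qquad u=\frac{4x^2}{1-x^2}+\frac{2x(c+x)}{P}.
\end{equation}

(c) \emph{Myers-Perry black holes} \cite{MP}, with arbitrary spins for $D=5$ and with all $N=\lfloor(D-1)/2\rfloor$ spins equal for $D\ge6$. Let $w_i=8\pi J_i/A\propto z^{-(n+1)}$, which is the rotation parameter divided by the horizon radius. With $L_i=w_i^2/(1+w_i^2)$, the standard formulas become
\begin{equation}
\mu=\prod_i(1+w_i^2)^{1/(n+1)},\qquad4\pi RT_H=\mu\Big(n-2\sum_iL_i\Big).
\end{equation}
They lead to
\begin{align}
u&=\frac{12X}{1-X}+4(L_1+L_2),&X&=w_1^2w_2^2&&(D=5),\label{MP5}\\
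u&=\frac{2(n+1)X}{1-X}+2(n+1-N)L,&X&=\frac{2N-n}{n}\,w^2&&(D\ge6).\label{MPD}
\end{align}

In every case $\mu\ge1$, and $\mu\to1$, $4\pi RT_H\to n$ and $u\to0$ as $z\to\infty$. Also $u>1$ near $z_0$. Denoting $d/d\ln z$ by a dot, we claim that
\begin{equation}
\label{H}
\dot u<0\quad\text{for all }z>z_0,\qquad\qquad\ddot u+\dot u>0\quad\text{whenever }u\le1 .
\end{equation}

For families (a) and (c), $u$ is a sum of positive terms of two types, and it suffices to check each term. The first type is $v=CX/(1-X)$ with $X\propto z^{-p}$ and $p\ge2$. It satisfies $\dot v<0$ and $\ddot v=-p\dot v(1+X)/(1-X)>-\dot v$. The second type is $v=CL$ with $C\ge4$. It satisfies $\dot v<0$ and $\ddot v=-p(1-2L)\dot v$ with $p=2(n+1)\ge6$. If $u\le1$, then $L\le1/4$, so $p(1-2L)\ge3$ and again $\ddot v>-\dot v$.

For family (b), direct calculation gives
\begin{equation}
-\dot u=\frac{16x^2}{(1-x^2)^2}+\frac{4x(c+2x+cx^2)}{P^2}>0,\qquad
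1-u=\frac{1-6x^2-8cx^3-3x^4}{(1-x^2)P}.
\end{equation}
The second formula shows that $u\le1$ implies $x<2/5$. We put $c=\cos\psi$ and factorize $P=(1+xe^{i\psi})(1+xe^{-i\psi})$. Then $u=\sum_{m\ge1}u_mx^m$, with $u_m=2\cos m\psi$ for odd $m$ and $u_m=4-2\cos m\psi$ for even $m$. The coefficient $u_1=2c$ is non-negative. Pairing each even $m$ with $m+1$, we find
\begin{align}
\ddot u+\dot u&=2\sum_{m\ge1}m(2m-1)u_mx^m\nonumber\\
&\ge4\sum_{m=2,4,\ldots}x^m\big[m(2m-1)-(m+1)(2m+1)x\big].
\end{align}
Every bracket is positive for $x<2/5$. This completes the proof of Eq.~(\ref{H}).

There is thus a unique $z_D$ with $u(z_D)=1$. It is the Davies point of the uncorrected black hole. For $z\ge z_D$ we regard $W=-\dot u>0$ as a function of $u\in(0,1]$. Eq.~(\ref{H}) becomes our second inequality,
\begin{equation}
\label{ineqW}
\frac{dW}{du}>1 .
\end{equation}
Since $W$ is monotonic and $\int_{z_D}^\infty W\,d\ln z=1$, we have $W\to0$ as $u\to0$. Hence $W(u)>u$.

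\section{$Q-\Phi$ criticality and its extension to rotating black holes}
\label{sec3}

\subsection{The critical point}

From Eqs.~(\ref{TS}) and (\ref{scaling}),
\begin{equation}
\label{Y}
\frac{\partial\ln T}{\partial\ln R}=Y\equiv\eta(R)+u(R/\ell)-1,\qquad
\frac{\partial\ln T}{\partial\ln\ell}=-u .
\end{equation}
The heat capacity at fixed charges is $RS'(R)/Y$, so it has the sign of $Y$. A critical point is a solution of $Y=\partial Y/\partial\ln R=0$, that is,
\begin{equation}
\label{crit}
u=1-\eta,\qquad V=W .
\end{equation}
For RN black holes this agrees with the definition used in Ref.~\cite{OA}. Indeed, along an isotherm $d\ln\ell/d\ln R=Y/u$ and $d\ln\phi/d\ln R=n(\eta-1)/u$. Therefore
\begin{equation}
\left(\frac{\partial\ln Q}{\partial\ln\Phi}\right)_T=\frac{Y}{\eta-1},
\end{equation}
and the conditions $(\partial_\Phi Q)_T=(\partial_\Phi^2Q)_T=0$ reduce to Eq.~(\ref{crit}).

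For $R\ge R_0$ we have $Y>0$. For $R<R_0$, let $Z(R)>z_D$ be the unique solution of $u(Z)=1-\eta(R)$, and define $\ell_{sp}(R)=R/Z(R)$. Since $u$ decreases, $Y<0$ exactly when $\ell<\ell_{sp}(R)$. The function $\ell_{sp}$ tends to zero at both ends of $(0,R_0)$, and
\begin{equation}
\frac{d\ln\ell_{sp}}{d\ln R}=-\frac{E(\eta)}{W(1-\eta)},\qquad E(\eta)=V(\eta)-W(1-\eta).
\end{equation}
Adding the inequalities (\ref{ineqV}) and (\ref{ineqW}), we get
\begin{equation}
\label{Eprime}
\frac{dE}{d\eta}>2(1-\eta)>0\qquad(0<\eta<1).
\end{equation}
Furthermore, $E\to-W(1)<0$ as $\eta\to0$, and $E\to V(R_0)>0$ as $\eta\to1$. So $E$ has exactly one zero $\eta_c$, and this zero is simple. The function $\ell_{sp}$ rises to a single maximum $\ell_c$ at the corresponding radius $R_c$ and then falls. This is the only critical point. We denote its temperature by $T_c$ and write $z_c=R_c/\ell_c>z_D$ and $u_c=1-\eta_c$.

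Let $\xi=\ln(R/R_c)$ and $\delta=\ln(\ell/\ell_c)$. Eq.~(\ref{Y}) gives
\begin{equation}
\ln\frac{T}{T_c}=-u_c\delta+W_c\,\delta\,\xi+\frac{W_cE'(\eta_c)}{6}\,\xi^3+O(\delta^2,\delta\xi^2,\xi^4).
\end{equation}
None of the three coefficients vanishes. This is the vdW form of the equation of state, for which the standard calculation \cite{KM,Majhi} yields the mean field exponents $(0,1/2,1,3)$.

If instead the EUP is linear, $g=1+a_1R$, then $V=\eta(1-\eta)\le1-\eta<W(1-\eta)$. In that case Eq.~(\ref{crit}) has no solution.

\subsection{The first order line}

At fixed charges and bath temperature $\theta$, the equilibrium state is the member of the family that minimizes\footnote{The Legendre transform $M-TS-\Phi Q$, which is plotted in Ref.~\cite{OA}, is the potential appropriate to fixed $\Phi$. We return to that ensemble in Sect.~\ref{sec5}.}
\begin{equation}
F=M(R,\ell)-\theta S(R),\qquad\frac{\partial F}{\partial R}=S'(R)\,[T(R,\ell)-\theta].
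\end{equation}
The temperature $T(R,\ell)$ vanishes at $R=\ell z_0$ and diverges as $R\to R_{max}$. For $\ell\ge\ell_c$ it is strictly increasing, so there is a single phase.

For $\ell<\ell_c$ the temperature has one local maximum, at $R_1<R_c$, and one local minimum, at $R_2>R_c$. When $T(R_2)<\theta<T(R_1)$, the function $F$ has two local minima, $R_s<R_1$ and $R_l>R_2$. The difference $F_s-F_l$ is negative at $\theta=T(R_2)$ and positive at $\theta=T(R_1)$. Its derivative with respect to $\theta$ is $S_l-S_s>0$. Hence there is exactly one transition temperature $T_*(\ell)$. It is smooth in $\ell$ by the implicit function theorem, and it tends to $T_c$ as $\ell\to\ell_c$.

Let $\Delta$ denote the difference between the large and the small black hole. Differentiating $F_s=F_l$ gives $\Delta S\,dT_*=\Delta(\partial_\ell M)\,d\ell$, and we also have $T_*\Delta S=\Delta M$. Since $\partial_RM=T_H\,\partial_RA/4$, Eq.~(\ref{Y}) implies $\ell\,\partial_\ell\partial_RM=-u\,\partial_RM$. The Clapeyron equation therefore takes the form
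\begin{equation}
\label{clap}
\frac{d\ln T_*}{d\ln\ell}=-\frac{1}{\Delta M}\int_{R_s}^{R_l}u(R/\ell)\,\partial_RM\,dR<0 .
\end{equation}
The slope is minus an average of $u$ over the coexistence interval. We have proved the following statement.

\medskip
\noindent\textbf{Result 1.} \emph{For each of the families (a)--(c), with fixed ratios of the charges, a critical point exists if and only if the EUP is nonlinear. It is then unique and of mean field type. For every $\ell<\ell_c$ there is exactly one first order transition, and $T_*(\ell)$ is strictly decreasing. For $\ell>\ell_c$ there is no transition. In particular, there are no triple points, and no reentrant transitions as either $T$ or $\ell$ is varied.}

\section{Sharp bounds on the critical point and the coexistence curve}
\label{sec4}

We now compare different EUPs for the same black hole family. In this section we assume $a_1=0$. This holds for every EUP that is even in $\Delta x$, and for the R\'enyi entropy in every dimension.

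\subsection{Comparison of the temperatures}

When $p_1=0$ we have $\langle k^2\rangle\ge2\langle k\rangle$. Hence $V\ge\eta(2-\eta)$, with equality only for the quadratic EUP. The function $W(u)+u^2$ is increasing, tends to $0$ as $u\to0$, and exceeds $1$ at $u=1$. Let $u_q$ be the unique root of
\begin{equation}
\label{uq}
W(u_q)=1-u_q^2,
\end{equation}
and define $z_q$ by $u(z_q)=u_q$. Eq.~(\ref{crit}) now gives
\begin{equation}
\label{zbound}
u_q\le u_c<1,\qquad z_D<z_c\le z_q,
\end{equation}
with equality exactly for the quadratic EUP.

For each EUP we measure lengths in units of its own $\ell_c$ and temperatures in units of its own $T_c$. In these reduced units
\begin{equation}
T=\frac{\hat g(R)}{\ell B(R/\ell)},\qquad\hat g(R)=\frac{g(\ell_cR)}{\ell_cT_c},\qquad dS\propto\frac{R^n\,dR}{\hat g(R)} .
\end{equation}
The mass function is the same for all EUPs, and the critical point is at $\ell=T=1$, $R=z_c$. Let $\hat g_q$ denote the reduced function of the quadratic EUP. We claim that every other EUP satisfies
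\begin{equation}
\label{sandwich}
\hat g(R)>\hat g_q(R)\quad\text{on its whole domain},\qquad\hat g(R)<B(z_D)\quad\text{for }R\le z_D .
\end{equation}

At $\ell=1$ the temperature $\hat g/B$ is strictly increasing and equals $1$ at $z_c>z_D$. So $\hat g(z_D)<B(z_D)$. The second inequality follows because $\hat g$ increases.

For the first inequality we use the variable $y=R^2$, and write $\gamma(y)=\hat g(\sqrt y)$ and $\Gamma(y)=B(\sqrt y)$. We also put $y_D=z_D^2$, $y_c=z_c^2$ and $y_q=z_q^2$, so that $y_D<y_c<y_q$. The function $\gamma$ is convex because $a_1=0$. From the definition of $u$,
\begin{equation}
\label{Gamma}
\frac{y\Gamma'}{\Gamma}=\frac{1-u}{2},\qquad\frac{y^2\Gamma''}{\Gamma}=\frac{W+u^2-1}{4}.
\end{equation}
Thus $\Gamma$ is increasing and strictly convex on $[y_D,y_q]$. Let $\Lambda_c$ and $\Lambda_q$ be its tangent lines at $y_c$ and $y_q$. At a critical point $\gamma$ and $\Gamma$ have the same value and the same slope. In particular $\hat g_q$, being linear in $y$, coincides with $\Lambda_q$ and does not depend on $\alpha$. There are three ranges of $y$.

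\begin{enumerate}
\item For $y\le y_c$, convexity gives $\gamma\ge\Lambda_c$. The line $\Lambda_c$ lies above $\Lambda_q$ at $y_c$ and has a smaller slope. So $\gamma>\Lambda_q$.
\item For $y_c<y\le y_q$, we have $\gamma>\Gamma$ because $\gamma/\Gamma$ increases, and $\Gamma\ge\Lambda_q$ by convexity.
\item If the domain extends beyond $y_q$, then $(\gamma/\Gamma)'\ge0$ gives $\gamma'\ge(\gamma/\Gamma)\Gamma'\ge\Gamma'$ at $y_q$. Together with $\gamma(y_q)>\Lambda_q(y_q)$ and convexity, this gives $\gamma>\Lambda_q$ for $y>y_q$.
\end{enumerate}
This proves Eq.~(\ref{sandwich}). Since $\hat g(0)=1/(\ell_cT_c)$ in the original units, evaluating it at $R=0$ yields
\begin{equation}
\label{lTbound}
\frac1{B(z_D)}<\ell_cT_c\le(\ell_cT_c)_q ,
\end{equation}
where the subscript $q$ again refers to the quadratic EUP.

\subsection{Comparison of the coexistence curves}

The second inequality in Eq.~(\ref{sandwich}) suggests a limiting model, which we call the \emph{wall}. It has $\hat g=B(z_D)$ for $R\le z_D$, and larger radii are forbidden. For $\ell<1$ its temperature rises up to $R=\ell z_D$ and then falls. The argument of Sect.~\ref{sec3} gives a unique transition between a small black hole and the endpoint $R_l=z_D$. Its temperature $T_w(\ell)$ tends to $1$ as $\ell\to1$. It obeys Eq.~(\ref{clap}), since the endpoint does not depend on $\ell$ or $\theta$.

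Now take two models with $\hat g_1>\hat g_2$ on the domain of the first, which is contained in the domain of the second. The pairs we need are (general EUP, quadratic EUP) and (wall, general EUP). We show that $T_{*1}(\ell)>T_{*2}(\ell)$ for $0<\ell<1$.

Let $a$ be the small coexisting radius of model 2, and let $b$ be the large coexisting radius of model 1. Suppose first that $a<b$. The radius $b$ minimizes $M-T_{*1}S_1$, and the radius $a$ minimizes $M-T_{*2}S_2$. Hence
\begin{equation}
\label{chain}
T_{*1}\ge\frac{M(b)-M(a)}{S_1(b)-S_1(a)}>\frac{M(b)-M(a)}{S_2(b)-S_2(a)}\ge T_{*2},
\end{equation}
where the middle step uses $\hat g_1>\hat g_2$.

It follows that wherever $T_{*1}\le T_{*2}$, we must have $b\le a$. The coexistence interval of model 1 then lies to the left of that of model 2. Since $u$ is strictly decreasing, Eq.~(\ref{clap}) shows that $T_{*1}/T_{*2}$ has a negative derivative at every such $\ell$. If this ratio were at most $1$ at some $\ell_1<1$, it would therefore decrease strictly on all of $[\ell_1,1)$. This is impossible, because it tends to $1$ as $\ell\to1$.

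Writing $T_q(\ell)$ for the reduced coexistence curve of the quadratic EUP and restoring the units, we obtain
\begin{equation}
\label{envelope}
T_q(\ell/\ell_c)\le\frac{T_*(\ell)}{T_c}<T_w(\ell/\ell_c),\qquad0<\ell<\ell_c .
\end{equation}

\subsection{Sharpness}

The quadratic EUP attains the non-strict bounds. For the strict ones we take $g=1+R^k$ and let $k\to\infty$. Here $V=\eta(k-\eta)$, so Eq.~(\ref{crit}) gives $\eta_c\le W(1)/(k-1)$ and then $k\eta_c\to W(1)$. Since $R_c^k=\eta_c/(k-\eta_c)$, it follows that
\begin{equation}
R_c\to1,\qquad g(R_c)\to1,\qquad z_c\to z_D,\qquad\ell_cT_c\to1/B(z_D).
\end{equation}
Thus the strict bounds in Eqs.~(\ref{zbound}) and (\ref{lTbound}) are approached.

In reduced units, $\hat g$ tends to $B(z_D)$ for $R<z_D$ and to infinity for $R>z_D$. Fix $\ell<1$, and let $a$ be the small coexisting radius of the wall. The large coexisting radius of the EUP exceeds $z_D$, so the first step of Eq.~(\ref{chain}) gives
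\begin{equation}
T_*\ge\frac{M(z_D)-M(a)}{S(\infty)-S(a)} .
\end{equation}
By dominated convergence, the right hand side tends to $T_w(\ell)$. So the upper curve in Eq.~(\ref{envelope}) is approached as well.

Finally, the critical point and $T_*$ are simple roots of equations that depend smoothly on $s$ along the family $g=1+(1-s)R^2+sR^k$, $0\le s\le1$. Every intermediate value therefore occurs.

\medskip
\noindent\textbf{Result 2.} \emph{For each of the families (a)--(c), Eqs.~(\ref{zbound}), (\ref{lTbound}) and (\ref{envelope}) give the exact ranges of $z_c$, of $\ell_cT_c$ and of the reduced transition temperature over all nonlinear EUPs with $a_1=0$. Equality holds only for the quadratic EUP.}

\subsection{Explicit values}

For RN black holes, Eq.~(\ref{RN}) gives $W=u(2n+u)$ and $\phi^2=u/(2n+u)$. The root of Eq.~(\ref{uq}) is $u_q=(\sqrt{n^2+2}-n)/2$. We also have $\ell_cT_c=n\,g(R_c)\phi_c^{1/n}(1-\phi_c^2)/4\pi$, and $g(R_c)=2/(1+u_q)$ for the quadratic EUP. In every dimension, therefore,
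\begin{gather}
\phi_q^2\equiv\frac{\sqrt{n^2+2}-n}{\sqrt{n^2+2}+3n}\le\phi_c^2<\frac1{2n+1},\\
\frac{n^2}{2\pi(2n+1)^{1+1/(2n)}}<\ell_cT_c\le\frac{n\,\phi_q^{1/n}(1-\phi_q^2)}{2\pi(1+u_q)} .
\end{gather}
In four dimensions these become
\begin{equation}
\label{4D}
\frac{2\sqrt3-3}{3}\le\Phi_c^2<\frac13,\qquad
\frac1{6\sqrt3\,\pi}<Q_cT_c\le\frac{2(2-\sqrt3)\sqrt{2\sqrt3-3}}{3\pi}.
\end{equation}
The closed ends are the values that follow from Eq.~(\ref{OAcrit}). The product $Q_cT_c$ lies between $0.0306$ and $0.0388$, whatever the infinitely many coefficients are.

The wall curve is elementary in this case. In reduced units the wall is at $R=\sqrt3$, with $T=\frac{3\sqrt3}{2}(R^2-\ell^2)/R^3$ and $S\propto R^2$. Put $R_s=\sqrt3\,\zeta$. After the trivial double root $\zeta=1$ is removed, the condition $T(R_s)\Delta S=\Delta M$ gives $\ell^2=3\zeta^2/(1+2\zeta)$ and $T=3/(1+2\zeta)$. Eliminating $\zeta$, we find the sharp bound
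\begin{equation}
\label{wall4}
\frac{T_*}{T_c}<\left(\sqrt{3+\frac{Q^2}{Q_c^2}}-\frac{Q}{Q_c}\right)^2 .
\end{equation}

For Kerr black holes we set $c=0$ and $v=x^2$. Eq.~(\ref{uq}) becomes $3v^4+48v^3+54v^2+24v=1$, whose positive root is $v\simeq0.03826$. Using $J/M^2=2x/(1+x^2)$, we find that the critical spin $J/M^2$ ranges from about $0.377$, attained by the quadratic EUP, up to the Davies value $\sqrt{2\sqrt3-3}\simeq0.681$.

\subsection{The role of the assumptions}

The condition $a_1=0$ cannot be dropped from Result 2. For $g=1+a_1R+R^2$ we have $1-\eta=p_0-p_2$ and $V=\eta(1-\eta)+2p_2$. At the critical point $p_2<p_0$, so $p_2^2<p_0p_2\le a_1^{-2}$. Eq.~(\ref{crit}) and $W>u$ then give $u_c^2<2p_2<2/a_1$. Thus $u_c\to0$ as $a_1\to\infty$.

The positivity of the coefficients in Result 1 cannot be replaced by convexity. Choose $y_D<y_1<\dots<y_m<y_q$, and let $g$ be proportional to the maximum of the tangent lines to $\Gamma$ at these points. By Eq.~(\ref{Gamma}) each line has a positive slope and a positive intercept. So $g$ can be normalized to $g(0)=1$, and it is increasing and convex in $R^2$. At $\ell=1$ the temperature takes the same value at all the $y_j$ and is smaller between them. There are then at least $m-1$ separate unstable branches, and they survive a small convex smoothing of $g$.

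\section{Hawking-Page like phase transition of Schwarzschild black holes}
\label{sec5}

For $\ell=0$ the temperature is $T_0(R)=ng(R)/(4\pi R)$. It has a single minimum $T_{min}$, at $R_0$. The free energy $M_0-T_0S$ starts from zero and has derivative $-ST_0'$. It therefore rises until $R_0$ and then falls to $-\infty$, crossing zero once. As in Refs.~\cite{CI1,OA}, this crossing is the transition from radiation, with $F=0$, to a large black hole. The derivative of $M_0/S$ has the sign of $T_0S-M_0$, so the crossing is also the minimum of $M_0/S$. Using $dS=dM_0/T_0$, we get
\begin{equation}
\label{THP}
\frac1{T_{HP}}=\max_R\frac{S}{M_0}=\max_R\frac1{R^n}\int_0^R\frac{ns^{n-1}\,ds}{T_0(s)} .
\end{equation}

We first show that the line of Sect.~\ref{sec3} ends at this temperature. As $\ell\to0$ we have $R_s<R_1=\ell Z(R_1)<\ell z_c$, so $M_s\to0$ and $S_s\to0$. For any fixed $R$, the minimality of $R_s$ gives
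\begin{equation}
T_*\le\frac{M(R,\ell)-M_s}{S(R)-S_s}\longrightarrow\frac{M_0(R)}{S(R)} .
\end{equation}
In the other direction, $M_l\ge M_0(R_l)\ge T_{HP}S_l$ and $R_l>R_c$ give
\begin{equation}
T_*=\frac{M_l-M_s}{S_l-S_s}\ge T_{HP}-\frac{M_s}{S(R_c)} .
\end{equation}
Hence $T_*\to T_{HP}$. Together with Eq.~(\ref{clap}), this shows that an isotherm contains a first order transition exactly when $T_c<T<T_{HP}$, and then it contains only one.

Next we bound $T_{HP}/T_{min}$. We choose units with $R_0=1$, so that $T_0(s)/T_{min}=g(s)/(s\,g(1))$. For $s<1$ we have $g(s)<g(1)$. Taking $R=1$ in Eq.~(\ref{THP}) then gives $T_{min}/T_{HP}>n/(n+1)$.

If $a_1=0$, then $g$ is convex in $s^2$ and lies above its tangent line at $s=1$. Since $\eta(1)=1$, this means $g(s)\ge g(1)(1+s^2)/2$. Unless the EUP is quadratic, the inequality is strict for $s\ne1$. Eq.~(\ref{THP}) therefore yields
\begin{equation}
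\label{HPbound}
h_n\le\frac{T_{HP}}{T_{min}}<\frac{D-2}{D-3},\qquad
\frac1{h_n}=\max_R\frac{2n}{R^n}\int_0^R\frac{s^n\,ds}{1+s^2}.
\end{equation}

To see that the upper bound is sharp, we again take $g=1+R^k$. Then $R_0^k=1/(k-1)$, so $T_{min}\to n/4\pi$ as $k\to\infty$. Treating $R\le1$ and $R\ge1$ separately in Eq.~(\ref{THP}), we find
\begin{equation}
\frac{n}{4\pi T_{HP}}\le\max\left\{\frac n{n+1},\ \int_0^\infty\frac{ns^n\,ds}{1+s^k}\right\}\longrightarrow\frac n{n+1}.
\end{equation}
Intermediate values occur by the same interpolation as in Sect.~\ref{sec4}.

\medskip
\noindent\textbf{Result 3.} \emph{Every nonlinear EUP gives a unique Hawking-Page like transition, and the first order line of Result 1 runs from $T_c$ to $T_{HP}$. Over all nonlinear EUPs with $a_1=0$, the exact range of $T_{HP}/T_{min}$ is given by Eq.~(\ref{HPbound}). The lower bound is attained only by the quadratic EUP.}
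\medskip

For RN black holes at fixed potential, $T=(1-\phi^2)T_0$ and $M-\Phi Q=(1-\phi^2)M_0$. Both $T_{min}$ and $T_{HP}$ are then multiplied by $1-\phi^2$, so Eq.~(\ref{HPbound}) holds in this ensemble too.

In four dimensions $h_1=\min_R R/\ln(1+R^2)\simeq1.2426$, which is the number found in Ref.~\cite{OA}. Letting $Q\to0$ in Eqs.~(\ref{envelope}) and (\ref{wall4}), we also obtain for the RN black hole
\begin{equation}
\label{HPc}
1.368\simeq\frac{3h_1}{4\sqrt{2\sqrt3-3}}\le\frac{T_{HP}}{T_c}\le3 .
\end{equation}

These bounds can be compared with the four-dimensional AdS values \cite{HP,Chamblin1,KM},
\begin{equation}
Q_cT_c=\frac1{3\sqrt6\,\pi}\simeq0.0433,\qquad
\frac{T_{HP}}{T_{min}}=\frac2{\sqrt3}\simeq1.155,\qquad
\frac{T_{HP}}{T_c}=\sqrt{\frac32}\simeq1.225 .
\end{equation}
They violate Eqs.~(\ref{4D}), (\ref{HPbound}) and (\ref{HPc}), respectively. No EUP with non-negative coefficients and $a_1=0$ reproduces any of the three. The quadratic EUP comes closest in each case.

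\section{Conclusions}
\label{sec6}

We have determined the phase diagram of flat-space black holes for an EUP with arbitrarily many non-negative coefficients. The vdW and Hawking-Page like transitions found in Ref.~\cite{OA} do not depend on truncating the EUP at second order, on working in four dimensions, or on the absence of rotation. For all the families considered, every nonlinear EUP gives one mean field critical point and one monotonic first order line. The reason is that two independent inequalities combine in Eq.~(\ref{Eprime}). One of them concerns only the EUP, and the other only the classical black hole.

When there is no linear term, the quadratic EUP is an extreme member of the class. For RN black holes it gives the smallest $\Phi_c$, the largest $\ell_cT_c$, the smallest $T_{HP}/T_{min}$ and the lowest reduced coexistence curve. The opposite extreme is a hard upper limit on the horizon size. The sharp bounds also show how far the analogy with AdS space goes. The phase diagrams have the same shape, but no choice of the higher coefficients makes the dimensionless ratios agree.

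Our statements concern equilibrium within each black hole family, under the prescription (\ref{TS}). The proofs extend to any other family that has the limiting behaviour listed in Sect.~\ref{sec2} and satisfies Eq.~(\ref{H}). We have not treated Myers-Perry black holes with unequal spins in $D\ge6$, or uncertainty relations that also contain a minimal length.

\section*{Data availability}
This work is analytical and has no associated data.

\end{document}
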